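\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Law}{Law}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
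\newcommand{\aleg}[2]{\left[\frac{#1}{#2}\right]}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\piCL}{\pi_{\mathrm{CL}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title[An elementary proof of the independence of $4$-ranks]
{An elementary proof of the asymptotic independence of class-group
$4$-ranks in pairs of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zhu proved that, for a fixed squarefree $d_0>1$, the class-group
$4$-ranks of $\BQ(\sqrt{-d})$ and $\BQ(\sqrt{-d_0d})$ are asymptotically
independent over the squarefree $d\le X$ prime to $2d_0$, with
total-variation error $O((\log\log X)^{-c})$.  We give a short elementary
proof, which also improves the error to $O((\log X)^{-1/200})$.  We condition
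on every residue symbol that involves a small prime, and show that the
randomness of the symbols between large primes already forces the limiting
distribution.  The argument uses no box decomposition, no prime number theorem
in progressions, and no information on zeros of $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

For a positive squarefree integer $D$, let
$r_4(-D)=\dim_{\BF_2}(2\Cl/4\Cl)$, where $\Cl$ is the class group of
$\BQ(\sqrt{-D})$.  Gerth's extension \cite{Gerth} of the Cohen--Lenstra
heuristics \cite{CL} predicts that $r_4(-D)$ has the limiting distribution
\[
  \piCL(x)=2^{-x^2}\frac{\eta_\infty}{\eta_x^2}\quad(x\in\BZ_{\ge0}),
  \qquad \eta_x:=\prod_{j=1}^{x}(1-2^{-j}),
\]
and Fouvry--Kl\"uners proved this \cite{FK}.  Two quadratic fields with
nearly the same ramified primes can have dependent $4$-ranks, as happens for
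$\BQ(\sqrt d)$ and $\BQ(\sqrt{-d})$ \cite{FKspiegel}.  Xu and Zhu \cite{XZ}
showed that no dependence survives for $\BQ(\sqrt{-d})$ and
$\BQ(\sqrt{-d_0d})$ when $d_0>1$ is fixed.

Their proof, the only one known to us, has two long parts.  The first uses
Smith's box method \cite{Smith2017} to equidistribute, up to relabelling, all
the Legendre symbols between the prime factors of $d$.  The second analyzes a
pair of random matrices with random borders of bounded width.  In this paper
we remove the need for the first part and replace the second by a direct count.

\subsection{Main results}

Let $\mathcal F_{d_0}(X)$ be the set of positive squarefree $d\le X$ with
$(d,2d_0)=1$.  Let $\mu_X^{(d_0)}$ be the distribution of
$(r_4(-d),r_4(-d_0d))$ for $d$ uniform in $\mathcal F_{d_0}(X)$.  We write
$\dtv$ for total variation distance, which is half the $\ell^1$ distance.

\begin{theorem}\label{thm:main}
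For every squarefree $d_0>1$ and all $X\ge3$,
\[
  \dtv\bigl(\mu_X^{(d_0)},\piCL\otimes\piCL\bigr)
  \ll_{d_0}(\log X)^{-1/200}.
\]
The implied constant is effectively computable.
\end{theorem}

This contains the principal theorem of Xu and Zhu \cite[Theorem~1.1]{XZ},
where the bound is $(\log\log X)^{-c}$ for some $c=c(d_0)>0$.  The exponent
$1/200$ has not been optimized.  Their structure theorem for biquadratic class
groups is a separate result and is not treated here.

\subsection{Proof strategy and random-matrix results}

The hard symbols to equidistribute are those involving a small prime.  They
are the reason that the box method needs spacing estimates for prime factors,
control of exceptional zeros, and an average over permutations.  We do not
equidistribute them.  We treat the small prime factors of $d$ like the prime
factors of $2d_0$, placing them in the borders of the two R\'edei matrices, and
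we condition on all the border entries.  The remaining symbols join two large
primes, and an elementary bilinear estimate shows that they are jointly
uniform up to a very small error.

The borders now have unbounded width and an unknown distribution.  We
therefore need a matrix theorem with deterministic hypotheses that is uniform
in the width.  Let $\Sym_n$ be the space of symmetric $n\times n$ matrices over
$\BF_2$.

\begin{theorem}\label{thm:rmt}
Let $S$ be uniform in $\Sym_n$, and let $m\ge0$ and $\rho>0$ be real numbers.
For $\nu=1,2$, put
\begin{equation}\label{eq:N}
  N_\nu=\begin{pmatrix}B_\nu+S&U_\nu\\ V_\nu&C_\nu\end{pmatrix},
  \qquad Z_\nu=\corank N_\nu,
\end{equation}
where $B_\nu,U_\nu,V_\nu,C_\nu$ are fixed matrices over $\BF_2$ and $C_\nu$ is
square of order $m_\nu$, with $0\le m_\nu\le m$.  Suppose that
\begin{enumerate}[\upshape(i)]
\item $\rank U_\nu=\rank V_\nu=m_\nu$ for $\nu=1,2$;
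\item each of $B_1+B_2$, $B_1+B_1^\top$, $B_2+B_2^\top$ and $B_1+B_2^\top$
  has rank at least $\rho+2m$.
\end{enumerate}
Then, with an absolute implied constant,
\[
  \dtv\bigl(\Law(Z_1,Z_2),\piCL\otimes\piCL\bigr)\ll2^{-\rho/20}.
\]
\end{theorem}

For R\'edei matrices, both hypotheses follow from one condition: each
nontrivial quadratic character built from the border primes takes the value
$-1$ at many large prime factors of $d$.  This condition is one-sided, and the
easy upper bound for a Dirichlet $L$-series to the right of $1$ shows that it
usually holds.  That is why exceptional zeros never appear.

Several ingredients come from earlier work.  From Xu and Zhu we take the
reduction to two matrices with a common core, Lemma~\ref{lem:linear}, and the
plan of inverting mixed moments up to an order of size $\sqrt n$.
Lemma~\ref{lem:inversion} is a crude form of their truncated inversion.
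Bilinear estimates and moments were combined for problems of this kind by
Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}.  We follow Kane
\cite[\S3]{Kane} in summing over all orderings of the prime factors and fixing
all but two of them.  Small prime factors are also held fixed in Smith's boxes
\cite{Smith2017}, but there their symbols against the large primes are still
equidistributed.

For a single unbordered matrix with prescribed $A-A^\top$, see Gerth
\cite{Gerth}, Koymans--Pagano \cite{KP}, Gorokhovsky--Liu \cite{GL} and
Gorokhovsky \cite{Gor}.  Writing a kernel as an intersection with a random
maximal isotropic subspace is in the spirit of Poonen--Rains \cite{PR}, and
additive characters are used for the moments of symmetric matrices by Wood
\cite{Wood}.  What we add is the conditioning described above, together with
Theorem~\ref{thm:rmt}, which makes it sufficient.

We prove all the borrowed steps.  The facts used without proof are classical:
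the R\'edei--Reichardt theorem, quadratic reciprocity and the basic properties
of Hilbert symbols, the estimates of Chebyshev and Mertens, the bound
$\#\mathcal F_{d_0}(X)\gg_{d_0}X$, and the Durfee rectangle identity.

\subsection{Organization of the paper}

Section~\ref{sec:model} puts the two R\'edei matrices in the form
\eqref{eq:N}.  Section~\ref{sec:arith} contains the two analytic estimates.
Section~\ref{sec:rmt}, which uses no number theory, proves
Theorem~\ref{thm:rmt}.  Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}.

\section{R\'edei reduction}\label{sec:model}

This section separates the entries of the two R\'edei matrices into those that
will be held fixed and those that will vary.  It adapts \cite[\S2.1]{XZ} to
borders of any width.  Matrices are over $\BF_2$, and $\aleg ab\in\BF_2$ is the
Kronecker symbol $\leg ab=\pm1$ written additively.

\subsection{R\'edei matrices and deletion of a prime}

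Let $D>0$ be squarefree.  Write the discriminant of $\BQ(\sqrt{-D})$ as
$\Delta=\prod_{q\mid\Delta}\Delta_q$, where $\Delta_q=(-1)^{(q-1)/2}q$ for odd
primes $q$ and $\Delta_2\in\{-4,\pm8\}$.  The R\'edei matrix $R$ has rows and
columns indexed by the primes dividing $\Delta$.  Its off-diagonal entries are
$R_{q\ell}=\aleg{\Delta_q}{\ell}$, and its diagonal is chosen so that the sum
of all the rows is zero.  By reciprocity, $R_{q\ell}=\aleg\ell q$ when $q$ is
odd and $\ell\ne q$.  The theorem of R\'edei and Reichardt \cite{Redei,RR}
states that
\begin{equation}\label{eq:RR}
  r_4(-D)=\corank R-1.
\end{equation}

\begin{lemma}\label{lem:delete}
The sum of the columns of $R$ indexed by the primes dividing $D$ is zero.  For
any prime $p\mid D$, deleting row and column $p$ leaves a matrix of corank
$r_4(-D)$.
\end{lemma}

\begin{proof}
We claim that $(-1)^{R_{q\ell}}$ is the Hilbert symbol $(\ell,-D)_q$.  For
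$q\ne\ell$, this holds because
$(\ell,\Delta)_q=(\ell,\Delta_q)_q=\leg{\Delta_q}{\ell}$.  For $q=\ell$ it then
follows from the product formula, since $(\ell,\Delta)_v=1$ at $v=\infty$ and
at all primes $v\nmid\Delta$.  The first assertion is now the identity
$(D,-D)_q=1$.

Thus row $p$ is a sum of other rows and column $p$ is a sum of other columns.
Deleting both preserves the rank and lowers the corank by one.  Now apply
\eqref{eq:RR}.
\end{proof}

\subsection{Border data and the common core}\label{ssec:core}

Consider a factorization $d=sp_0p_1\cdots p_n$ of an element of
$\mathcal F_{d_0}(X)$, where the $p_i$ are primes listed in any order.  Its
\emph{border data} $\bbeta$ consist of $s$, $n$, and the symbols
\[
  \aleg q{p_i}\qquad
  (0\le i\le n;\ q=-1\text{ or $q$ a prime dividing }2d_0s).
\]
Its vector of \emph{pair symbols} is
\[
  \bxi=(\xi_{ij})_{0\le i<j\le n}\in\Xi_n:=\BF_2^{\binom{n+1}2},
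  \qquad \xi_{ij}=\aleg{p_j}{p_i}.
\]
Let $\mathcal A(s)$ be the set of squarefree integers $a\ne1$, of either sign,
that divide $2d_0s$.  Since $d_0>1$, this set contains $-1$, $d_0$ and $-d_0$.
For $a\in\mathcal A(s)$, the border data determine the column vector
\[
  \bu_a:=\left(\aleg a{p_i}\right)_{1\le i\le n}\in\BF_2^n.
\]

\begin{proposition}\label{prop:block}
Fix border data $\bbeta$ with $n\ge1$.  There are matrices
$B_\nu,U_\nu,V_\nu,C_\nu$ and a bijection $\bxi\mapsto S(\bxi)$ from $\Xi_n$ to
$\Sym_n$, depending only on $d_0$ and $\bbeta$, such that every factorization
with border data $\bbeta$ satisfies
\[
  r_4(-d)=\corank N_1,\qquad r_4(-d_0d)=\corank N_2,
\]
where $N_\nu$ is given by \eqref{eq:N} with $S=S(\bxi)$.  Moreover:
\begin{enumerate}[\upshape(i)]
\item $m_\nu\le\omega(2d_0s)$, and every nonempty sum of columns of $U_\nu$,
  or of $V_\nu^\top$, equals $\bu_a$ for some $a\in\mathcal A(s)$;
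\item with $J=\bu_{-1}\bu_{-1}^\top$,
  \[
    B_1+B_2=\diag(\bu_{d_0}),\qquad
    B_\nu+B_\nu^\top=\diag(\bu_{-1})+J,\qquad
    B_1+B_2^\top=\diag(\bu_{-d_0})+J.
  \]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $g_1=1$ and $g_2=d_0$.  Let $N_\nu$ be the R\'edei matrix for $D=g_\nu d$
with row and column $p_0$ deleted.  It has the required corank by
Lemma~\ref{lem:delete}.  List $p_1,\dots,p_n$ first.  The other indices divide
$2d_0s$; call them the border primes.

\emph{The borders.}  The border primes $q$ and their discriminants $\Delta_q$
depend only on $g_\nu$, $s$ and $d\bmod4$, so they are determined by $\bbeta$.
Column $q$ of $U_\nu$ has entries $\aleg q{p_i}$, and row $q$ of $V_\nu$ has
entries $\aleg{\Delta_q}{p_i}$.  The entries of $C_\nu$ are sums of symbols
$\aleg{\Delta_q}\ell$ and $\aleg\ell{p_i}$, with $q,\ell$ border primes and
$0\le i\le n$.  All three blocks are therefore determined by $\bbeta$.  A
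nonempty product of distinct border primes $q$, or of their discriminants
$\Delta_q$, equals $a$ or $4a$ with $a\in\mathcal A(s)$.  This proves~(i).

\emph{The core.}  For any $\bxi\in\Xi_n$, set
$\xi_{ji}=\xi_{ij}+\aleg{-1}{p_i}\aleg{-1}{p_j}$ for $i<j$.  Define the
$n\times n$ matrix $A(\bxi)$ by
\[
  A(\bxi)_{ij}=\xi_{ij}\quad(i\ne j),\qquad
  A(\bxi)_{ii}=\aleg s{p_i}+\sum_{0\le j\le n,\ j\ne i}\xi_{ij}.
\]
By reciprocity and the column relation in Lemma~\ref{lem:delete}, the upper
left blocks of $N_1$ and $N_2$ are $A(\bxi)$ and $A(\bxi)+\diag(\bu_{d_0})$.
The $\xi_{ij}$ with $1\le i<j$ are the entries of $A(\bxi)$ above the diagonal,
and $\xi_{0i}$ occurs in the entry $A(\bxi)_{ii}$ and no other.  Hence
$\bxi\mapsto A(\bxi)$ is a bijection onto
$\{A:A+A^\top=\diag(\bu_{-1})+J\}$, which is a coset of $\Sym_n$.  Take
$B_1=A(\mathbf 0)$, $B_2=B_1+\diag(\bu_{d_0})$ and $S(\bxi)=A(\bxi)+B_1$.
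Then (ii) holds.
\end{proof}

\section{From the arithmetic family to random matrix pairs}\label{sec:arith}

We now choose the factorization.  In this section and in
Section~\ref{sec:proof}, $X$ is large in terms of $d_0$, and implied constants
may depend on $d_0$.  Put
\[
  \lambda=\log\log X,\qquad z=\exp(\lambda^3)>2d_0.
\]
Choose $d$ uniformly from $\mathcal F_{d_0}(X)$.  Let $s$ be the product of its
prime factors up to $z$, and list its other prime factors $p_0,\dots,p_n$ in a
uniformly random order, with $n=-1$ if there are none.  The border data
$\bbeta$ and the pair symbols $\bxi$ are now random variables.

\subsection{Admissible border data}

\begin{definition}\label{def:admissible}
The border data $\bbeta$ are \emph{admissible} if
\begin{enumerate}[\upshape(i)]
\item $\omega(2d_0s)\le\lambda/20$ and $n+1\le2\lambda$;
\item for every $a\in\mathcal A(s)$, at least $\lambda/4$ of the primes
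  $p_0,\dots,p_n$ satisfy $\leg a{p_i}=-1$.
\end{enumerate}
\end{definition}

For the second condition we use the standard upper bound for sums of
nonnegative multiplicative functions; compare \cite[Theorem~2.14]{MV}.

\begin{lemma}\label{lem:inert}
Let $\chi$ be a nonprincipal real character modulo $Q$, and let
$\omega_\chi(t)$ be the number of primes $p\mid t$ with $\chi(p)=-1$.  For
$Y\ge3$, with an absolute implied constant,
\[
  \sum_{\substack{t\le Y\text{ squarefree}\\ (t,Q)=1}}2^{-\omega_\chi(t)}
  \ll Y\left(\frac{\log Q}{\log Y}\right)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the completely multiplicative function with $f(p)=(3+\chi(p))/4$.
Then $0\le f\le1$, and each summand above equals $f(t)$.  Write
$\log Y=\log(Y/t)+\sum_{kl=t}\Lambda(l)$.  The inequality $\log(Y/t)\le Y/t$
and Chebyshev's bound give, with $\sigma=1+1/\log Y$,
\[
  \log Y\sum_{t\le Y}f(t)
  \le Y\sum_{t\le Y}\frac{f(t)}t+\sum_{k\le Y}f(k)\sum_{l\le Y/k}\Lambda(l)
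  \ll Y\sum_{k\ge1}\frac{f(k)}{k^\sigma}.
\]
Comparing Euler products shows that the last series is
$\ll\zeta(\sigma)^{3/4}L(\sigma,\chi)^{1/4}$.  Here $\zeta(\sigma)\ll\log Y$.
The partial sums of $\chi$ are bounded by $Q$, so partial summation gives
$L(\sigma,\chi)\le\sum_{k\le Q}1/k+O(1)\ll\log Q$.
\end{proof}

\begin{proposition}\label{prop:admissible}
The probability that $\bbeta$ is not admissible is $O((\log X)^{-1/30})$.
\end{proposition}

\begin{proof}
Since $2^{\omega(s)}$ counts the divisors of $s$, and
$\Prob(k\mid d)\ll1/k$ for every $k$, Mertens' estimate gives
\[
  \Exp\,2^{\omega(s)}\ll\prod_{p\le z}\left(1+\frac1p\right)\ll\lambda^3.
\]
In the same way, $\Exp\,2^{\omega(d)}\ll\log X=e^\lambda$.  By Markov's
inequality, condition~(i) fails with probability
$O(\lambda^32^{-\lambda/20}+(e/4)^\lambda)$.

Now fix $s$ with $\omega(2d_0s)\le\lambda/20$, and fix $a\in\mathcal A(s)$.
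Then $\log s\le\lambda^4$, so $X/s\ge\sqrt X$.  The character
$\chi=\leg{4a}{\cdot}$ is nonprincipal modulo $Q=4|a|$, and
$\log Q\ll\lambda^4$.  By Lemma~\ref{lem:inert}, the number of cofactors
$t=d/s$ with $\omega_\chi(t)<\lambda/4$ is
\[
  \ll2^{\lambda/4}\,\frac Xs\,\lambda e^{-\lambda/4}.
\]
There are $O(2^{\omega(s)})$ choices of $a$, and
$\sum_s2^{\omega(s)}/s\le\prod_{p\le z}(1+2/p)\ll\lambda^6$.  So the
probability that (i) holds and (ii) fails is $O(\lambda^7(2/e)^{\lambda/4})$.
Each of $(\log2)/20$, $\log4-1$ and $(1-\log2)/4$ exceeds $1/30$, and the
result follows.
\end{proof}

\subsection{Equidistribution of the pair symbols}

The next lemma is well known; Kane proves it with exponent $1/8$
\cite[\S3]{Kane}.  Any positive exponent suffices here, so we give a proof that
needs only reciprocity and the periodicity of the Jacobi symbol.  It combines
Kane's dissection of the range with the use of H\"older's inequality found in
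\cite[\S21]{FI}.

\begin{lemma}\label{lem:bilinear}
Let $Y,z\ge2$, and let $\alpha_p,\gamma_q\in[-1,1]$ be indexed by primes.  With
an absolute implied constant,
\[
  \sum_{\substack{p,q>z\\ pq\le Y}}\alpha_p\gamma_q\leg pq
  \ll Yz^{-1/12}\log Y.
\]
\end{lemma}

\begin{proof}
\emph{Rectangles.}  Let $T$ be the corresponding sum over all odd primes
$p\le P$ and $q\le Q$.  We claim that
\begin{equation}\label{eq:rectangle}
  T\ll PQ\min(P,Q)^{-1/6}.
\end{equation}
After splitting $p$ and $q$ into classes modulo $4$, reciprocity lets us
assume that $Q\le P$.  Let $\epsilon_q$ be the sign of
$\sum_p\alpha_p\leg pq$.  An integer is an ordered product of three primes in
at most six ways, so H\"older's inequality gives
\[
  |T|^3\le Q^2\sum_q\epsilon_q\biggl(\sum_p\alpha_p\leg pq\biggr)^3
  \le6Q^2\sum_{k\le P^3}\biggl|\sum_q\epsilon_q\leg kq\biggr|.
\]
By Cauchy--Schwarz, the square of the last sum over $k$ is at most
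\[
  P^3\sum_{q,q'}\biggl|\sum_{k\le P^3}\leg k{qq'}\biggr|
  \le P^3(QP^3+Q^4)\le2QP^6,
\]
because for $q\ne q'$ the character is nonprincipal of modulus at most $Q^2$.
Hence $|T|^3\ll P^3Q^{5/2}$, which is \eqref{eq:rectangle}.

\emph{The hyperbola.}  We may assume $Y>z^2$, since otherwise the sum is empty.
Put $\theta=1+z^{-1/12}$, and cover $z<q\le Y$ by $O(z^{1/12}\log Y)$ disjoint
intervals $(Q/\theta,Q]$ with $Q>z$.  In each interval, the terms with
$z<p\le Y/Q$, if there are any, contribute $O(Yz^{-1/6})$ by
\eqref{eq:rectangle}.  Every other term has $Y/\theta<pq\le Y$, so there are
$O(Yz^{-1/12})$ such terms in total.
\end{proof}

\begin{proposition}\label{prop:equi}
We have
\[
  \sum_{\bbeta\text{ admissible}}\Prob(\bbeta)\,
  \dtv\bigl(\Law(\bxi\mid\bbeta),\Unif(\Xi_n)\bigr)\ll\frac1{\log X}.
\]
\end{proposition}

\begin{proof}
Fix admissible border data $\bbeta$ of positive probability.  The outcomes with
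these data are the tuples $(p_0,\dots,p_n)$ of distinct primes greater than $z$
such that $p_0\cdots p_n\le X/s$ and each $p_i$ has its prescribed symbols.
Each outcome has probability $1/((n+1)!\,\#\mathcal F_{d_0}(X))$.  By Fourier
inversion on $\Xi_n$, the term indexed by $\bbeta$ is at most
$\sum_{E\ne\emptyset}|F(\bbeta,E)|$, where $E$ runs over sets of pairs $(i,j)$
with $0\le i<j\le n$, and
\[
  F(\bbeta,E):=\frac1{(n+1)!\,\#\mathcal F_{d_0}(X)}
  \sum_{(p_0,\dots,p_n)}\ \prod_{(i,j)\in E}\leg{p_j}{p_i}.
\]

Choose $(i,j)\in E$, and fix the other $n-1$ primes, with product $h$.  The
condition $p_i\ne p_j$ may be dropped, since $\leg{p_j}{p_i}=0$ when it fails.
Apart from this symbol and the inequality $p_ip_j\le X/(sh)$, every remaining
factor and condition involves at most one of $p_i$ and $p_j$.  By
Lemma~\ref{lem:bilinear}, the sum over these two primes is
$O(X(sh)^{-1}z^{-1/12}\log X)$.  Each $h\le X$ comes from at most $(n-1)!$
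tuples, so
\[
  F(\bbeta,E)\ll s^{-1}z^{-1/12}(\log X)^2.
\]
By Definition~\ref{def:admissible}(i), each $s$ occurs in at most
$\exp(O(\lambda^2))$ pairs $(\bbeta,E)$.  Summing over these pairs and over
$s\le X$ gives a total of $\exp(O(\lambda^2)-\lambda^3/12)\ll e^{-\lambda}$.
\end{proof}

\section{Joint coranks with arbitrary borders}\label{sec:rmt}

This section proves Theorem~\ref{thm:rmt}.  For integers $u,x\ge0$, let
\[
  I_u(x):=\prod_{j=0}^{u-1}(2^x-2^j)\ge0
\]
be the number of linearly independent $u$-tuples in $\BF_2^x$.  We first show
that a distribution is close to $\piCL\otimes\piCL$ if the means of
$I_u(x)I_v(y)$ are close to $1$.  We then compute these means for the two
coranks.

\subsection{Moment inversion by interpolation}

Every $I_u$ has mean $1$ under $\piCL$, as is known from \cite{CL}.  Indeed,
$I_u(x)=2^{ux}\eta_x/\eta_{x-u}$ for $x\ge u$, and $I_u(x)=0$ for $x<u$.
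Putting $x=j+u$, we get
\begin{equation}\label{eq:CL-moments}
  \sum_{x\ge0}\piCL(x)I_u(x)
  =\eta_\infty\sum_{j\ge0}\frac{2^{-j(j+u)}}{\eta_j\eta_{j+u}}=1.
\end{equation}
The last step is the Durfee rectangle identity, which sorts all partitions by
the largest $j\times(j+u)$ rectangle that they contain.

\begin{lemma}\label{lem:inversion}
Let $K\ge1$ be an integer and $0\le\varepsilon\le1$.  Let $\mu$ be a
probability measure on $\BZ_{\ge0}^2$ such that
\[
  \biggl|\sum_{x,y}\mu(x,y)I_u(x)I_v(y)-1\biggr|\le\varepsilon
  \qquad(0\le u,v\le K).
\]
Then $\dtv(\mu,\piCL\otimes\piCL)\ll K^4(\varepsilon+\delta)$, where
$\delta=2^{-(K-1)(K-2)/2}$.
\end{lemma}

\begin{proof}
For $0\le a<K$, consider the polynomial in $2^x$ that interpolates
$\ind_{\{x=a\}}$ at $x=0,\dots,K-1$.  Its Lagrange and Newton forms are
\[
  P_a(x)=\prod_{\substack{0\le j<K\\ j\ne a}}\frac{2^x-2^j}{2^a-2^j}
  =\sum_{u=a}^{K-1}c_{a,u}I_u(x),
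  \qquad
  c_{a,u}=\prod_{\substack{0\le j\le u\\ j\ne a}}\frac1{2^a-2^j}.
\]
In particular, $|c_{a,u}|\le1$.  The number $|2^a-2^j|$ is at least $2^j$ for
$j<a$ and at least $2^{j-1}$ for $j>a$.  So the denominator of the Lagrange
form has absolute value at least $1/\delta$.  For $x\ge K$, its numerator lies
between $0$ and $I_K(x)$.  Therefore
$|P_a(x)-\ind_{\{x=a\}}|\le\delta I_K(x)$ for all $x\ge0$, and for $a,b<K$,
\[
  \bigl|P_a(x)P_b(y)-\ind_{\{(x,y)=(a,b)\}}\bigr|
  \le\delta\bigl(I_K(x)+I_K(y)+I_K(x)I_K(y)\bigr).
\]
Summing against $\mu$ gives
\[
  \mu(a,b)=\sum_{u=a}^{K-1}\sum_{v=b}^{K-1}c_{a,u}c_{b,v}
  +O(K^2\varepsilon+\delta)\qquad(a,b<K).
\]
Also $I_K(x)\ge1/\delta$ for $x\ge K$, so $\mu$ has mass at most $4\delta$
outside $[0,K)^2$.  By \eqref{eq:CL-moments}, both conclusions hold for
$\piCL\otimes\piCL$ as well.  Subtract and sum over $(a,b)$.
\end{proof}

\subsection{Kernels as intersections with a random graph}

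Equip $\BF_2^n\oplus\BF_2^n$ with the pairing
\[
  \langle(\bx,\by),(\bx',\by')\rangle=\bx^\top\by'+\by^\top\bx',
\]
and let $\Gamma_S=\{(\bx,S\bx):\bx\in\BF_2^n\}$ be the graph of the uniform
matrix $S\in\Sym_n$.  Call a tuple $(\bw_1,\dots,\bw_k)$ \emph{isotropic} if
$\langle\bw_i,\bw_j\rangle=0$ for all $i<j$.

\begin{lemma}\label{lem:linear}
Let the vectors $\bw_i=(\bx_i,\by_i)$, $1\le i\le k$, be linearly independent.
The probability that they all lie in $\Gamma_S$ is $2^{\binom k2-kn}$ if the
tuple is isotropic and the $\bx_i$ are linearly independent.  Otherwise it is
zero.
\end{lemma}

\begin{proof}
The first projection is injective on $\Gamma_S$, so we may assume that the
$\bx_i$ are independent.  Extend them to a basis of $\BF_2^n$.  The Gram matrix
of $S$ in this basis is uniform in $\Sym_n$, and the equations $S\bx_i=\by_i$
prescribe its first $k$ columns.  They are consistent with symmetry exactly
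when the tuple is isotropic, and they then fix $kn-\binom k2$ free entries.
\end{proof}

For the rest of the section, assume the hypotheses of Theorem~\ref{thm:rmt}.
The borders enter the proof only through the next lemma.

\begin{lemma}\label{lem:subspaces}
There are $n$-dimensional subspaces $W_1,W_2\subseteq\BF_2^n\oplus\BF_2^n$,
not depending on $S$, such that $Z_\nu=\dim(W_\nu\cap\Gamma_S)$ and
\begin{enumerate}[\upshape(a)]
\item the projection $(\bx,\by)\mapsto\bx$ has rank at least $\rho$ on each
  $W_\nu$;
\item the pairing has rank at least $\rho$ on $W_\nu\times W_{\nu'}$ for all
  $\nu,\nu'\in\{1,2\}$;
\item $\dim(W_1\cap W_2)\le n-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\{(\bx,\ba)\in\BF_2^n\oplus\BF_2^{m_\nu}:V_\nu\bx+C_\nu\ba=0\}$ has
dimension $n$, because $V_\nu$ is surjective.  Let $W_\nu$ be its image under
\[
  (\bx,\ba)\longmapsto(\bx,B_\nu\bx+U_\nu\ba).
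\]
This map is injective because $U_\nu$ is.  Hence $\dim W_\nu=n$, and the map
identifies $\ker N_\nu$ with $W_\nu\cap\Gamma_S$.

The subspace $W_\nu^0=\{(\bx,B_\nu\bx):V_\nu\bx=0\}$ has codimension
$m_\nu\le m$ in $W_\nu$.  It projects injectively, and $n-m\ge\rho$ by
hypothesis~(ii), which gives (a).  On $W_\nu^0\times W_{\nu'}^0$ the pairing is
$\bx^\top(B_\nu^\top+B_{\nu'})\bx'$, with each variable restricted to a
subspace of codimension at most $m$.  These restrictions lower the rank by at
most $2m$, which gives (b).  Finally,
\[
  \dim(W_1\cap W_2)\le\dim(W_1^0\cap W_2^0)+2m
  \le n-\rank(B_1+B_2)+2m\le n-\rho.\qedhere
\]
\end{proof}

\subsection{Mixed moments}

\begin{proposition}\label{prop:moments}
For all $u,v\ge0$,
\[
  \bigl|\Exp[I_u(Z_1)I_v(Z_2)]-1\bigr|\le3\cdot2^{2(u+v)^2-\rho}.
\]
\end{proposition}

\begin{proof}
Put $k=u+v$ and $\mathcal T=W_1^u\times W_2^v$, so that $\#\mathcal T=2^{kn}$.
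The product $I_u(Z_1)I_v(Z_2)$ counts the tuples
$(\bw_1,\dots,\bw_k)\in\mathcal T\cap\Gamma_S^k$ in which the first $u$ vectors
are linearly independent and so are the last $v$.  Write this count as
$T'+T''$, where $T'$ counts the tuples in which all $k$ vectors are linearly
independent.

\emph{Independent tuples.}  Let $\Prob_{\mathcal T}$ and $\Exp_{\mathcal T}$
refer to a uniform element of $\mathcal T$, and write $\bw_i=(\bx_i,\by_i)$.
By Lemma~\ref{lem:linear},
\[
  \Exp T'=2^{\binom k2}\,\Prob_{\mathcal T}
  (\text{the tuple is isotropic and the $\bx_i$ are linearly independent}).
\]
By Lemma~\ref{lem:subspaces}(a), each nonempty sum of the $\bx_i$ vanishes
with probability at most $2^{-\rho}$.  Dropping the independence condition
therefore changes the right side by at most $2^{\binom k2+k-\rho}$.  Next,
\[
  2^{\binom k2}\,\Prob_{\mathcal T}(\text{the tuple is isotropic})
  =\sum_E\Exp_{\mathcal T}(-1)^{\sum_{(i,j)\in E}\langle\bw_i,\bw_j\rangle},
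\]
where $E$ runs over all sets of pairs $(i,j)$ with $1\le i<j\le k$.  The empty
set contributes $1$.  For any other $E$, choose $(i,j)\in E$ and fix all the
vectors except $\bw_i$ and $\bw_j$.  The average over $\bw_j$ vanishes unless
$\langle\bw_i,\cdot\rangle$ restricts to one particular linear form on the
space in which $\bw_j$ varies.  By Lemma~\ref{lem:subspaces}(b), this happens
for a proportion at most $2^{-\rho}$ of the vectors $\bw_i$.  Hence
\[
  |\Exp T'-1|\le2^{\binom k2+k-\rho}+2^{\binom k2-\rho}
  \le2\cdot2^{k^2-\rho}.
\]

\emph{Dependent tuples.}  In a tuple counted by $T''$, some nonempty sum of
$\bw_1,\dots,\bw_u$ lies in $W_1\cap W_2$.  By Lemma~\ref{lem:subspaces}(c),
there are at most $2^{u+un-\rho}$ choices for these $u$ vectors.  Some $j$ of
the last $v$ vectors extend them to a basis of the span of the tuple.  For each
of the at most $2^v$ sets of positions, there are at most $2^{jn}$ choices for
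those $j$ vectors, and at most $2^{kv}$ choices for the others, which lie in
the span.  By Lemma~\ref{lem:linear}, the basis lies in $\Gamma_S$ with
probability at most $2^{\binom k2-(u+j)n}$.  The powers of $2^n$ cancel, and
\[
  0\le\Exp T''\le2^{k+kv+\binom k2-\rho}\le2^{2k^2-\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rmt}]
We may assume $\rho\ge18$.  Put $K=\lfloor\sqrt\rho/3\rfloor$.  For $u,v\le K$
we have $2(u+v)^2\le8\rho/9$.  By Proposition~\ref{prop:moments},
Lemma~\ref{lem:inversion} applies to $\Law(Z_1,Z_2)$ with
$\varepsilon=3\cdot2^{-\rho/9}\le1$.  It gives
\[
  \dtv\bigl(\Law(Z_1,Z_2),\piCL\otimes\piCL\bigr)
  \ll\rho^2\bigl(2^{-\rho/9}+2^{-\rho/18+O(\sqrt\rho)}\bigr)
  \ll2^{-\rho/20}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is large, and we keep the notation of
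Section~\ref{sec:arith}.  Fix admissible border data $\bbeta$, and take the
matrices given by Proposition~\ref{prop:block}.  Their border widths are at
most $m:=\lambda/20$.

By Definition~\ref{def:admissible}(ii), every $\bu_a$ with $a\in\mathcal A(s)$
has at least $\lambda/4-1$ nonzero entries.  In particular it is nonzero, so
Proposition~\ref{prop:block}(i) gives $\rank U_\nu=\rank V_\nu=m_\nu$.  Since
$\rank J\le1$, the matrices in Proposition~\ref{prop:block}(ii) have rank at
least $\lambda/4-2$.  Thus Theorem~\ref{thm:rmt} applies with
$\rho=3\lambda/20-2$.

Given $\bbeta$, the pair of $4$-ranks is the pair of coranks at $S=S(\bxi)$,
and a uniform $\bxi\in\Xi_n$ gives a uniform $S\in\Sym_n$.  Applying a map to
two distributions does not increase their distance.  Hence the conditional
distribution of $(r_4(-d),r_4(-d_0d))$ is within
\[
  \dtv\bigl(\Law(\bxi\mid\bbeta),\Unif(\Xi_n)\bigr)+O(2^{-3\lambda/400})
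\]
of $\piCL\otimes\piCL$.  Average over $\bbeta$, using
Proposition~\ref{prop:admissible} for the inadmissible data and
Proposition~\ref{prop:equi} for the rest.  This gives
\[
  \dtv\bigl(\mu_X^{(d_0)},\piCL\otimes\piCL\bigr)
  \ll_{d_0}(\log X)^{-1/30}+(\log X)^{-1}+(\log X)^{-(3\log2)/400}.
\]
Since $3\log2>2$, the right side is $O((\log X)^{-1/200})$.  Every estimate
used is effective.
\end{proof}

\end{document}
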